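# OPTIMAL PROPER AGNOSTIC LEARNING

Claude

*Autonomous unpublished manuscript*

In a class of classifiers with VC dimension $d$ and smallest risk $\tau$, the classical bound on the excess risk of empirical risk minimization has leading term $\sqrt{\tau d\log(1/\tau)/n}$. Rules that may leave the class can remove the logarithm, but for some classes no rule that selects a member of the class can do so. We show that selection can remove it if and only if the *hollow star number* $k$ of the class is finite. Every empirical risk minimizer then has leading term $\sqrt{\tau d\log k/n}$, and this is sharp. We also show that the optimal agnostic rate is attained within the class whenever the optimal noise-free rate is. In particular, it is attained for halfspaces. The upper bound in terms of $k$ uses an extension of the median probability model of Barbieri and Berger.

**1. Introduction.** Suppose that $n$ examples are drawn independently from an unknown distribution $P$ on $\mathcal X\times\{0,1\}$. Let $\mathcal H$ be a class of classifiers $h:\mathcal X\to\{0,1\}$, which we call *models*, with VC dimension $1\le d<\infty$. The error set, the risk, the optimal risk and the excess risk are

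$$E_h=\{(x,y):h(x)\ne y\},\quad R(h)=P(E_h),\quad \tau=\inf_{h\in\mathcal H}R(h),\quad \operatorname{ex}(h)=R(h)-\tau. \tag{1}$$

No assumption is made about $P$; this is the *agnostic* setting. A rule, possibly randomized, is *proper* if its output always belongs to $\mathcal H$. Bounds are stated with probability $1-\delta$. We write $u=\log(e/\delta)$, and $C$ denotes an absolute constant whose value may change.

The standard proper rule is empirical risk minimization (ERM). For $n\ge d$ it satisfies

$$\operatorname{ex}(\widehat h)\le C\sqrt{\frac{\tau\,(d\log(e/\tau)+u)}{n}}+C\,\frac{d\log(en/d)+u}{n} \tag{2}$$

[see Vapnik and Chervonenkis (1974), Giné and Koltchinskii (2006) and Hanneke (2014)]. For $\tau$ bounded away from $1/2$, the lower bound for arbitrary rules has the smaller order

$$\sqrt{\frac{\tau(d+u)}{n}}+\frac{d+u}{n} \tag{3}$$

[cf. Ehrenfeucht, Haussler, Kearns and Valiant (1989) and Devroye and Lugosi (1995)]. Hanneke, Larsen and Zhivotovskiy (2024) constructed classes on which every proper rule suffers the factor $\log(1/\tau)$, and gave an improper rule that avoids it. Mathiasen, Qian and Zhivotovskiy (2026) attained (3) in full, again improperly.

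This leaves the question of *which* classes force one to give up selecting a single model. To our knowledge it has been open even for halfplanes. The answer involves the following quantity of Bousquet, Hanneke, Moran and Zhivotovskiy (2020).

DEFINITION 1. A set of examples is *realizable* if some $h\in\mathcal H$ classifies all of them correctly. A *hollow star* is a finite set that is not realizable, although all its proper subsets are. The *hollow star number* $k$ is the least integer $k\ge2$ that bounds the sizes of all hollow stars, with $k=\infty$ if there is none.

We prove three results.

- For every empirical risk minimizer, $\log(e/\tau)$ in (2) can be replaced by $\log k$ (Theorem 1).
- If a proper rule attains the rate $(D+u)/n$ in the noise-free case, then a proper rule attains (3), with $D$ in place of $d$, for all $P$ (Theorem 2). Thus halfspaces can be learned properly at the optimal rate in all of $n$, $d$, $\tau$ and $\delta$.
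- The factor $d\log k$ cannot be improved in general, and for *every* class with $k=\infty$ no proper rule has a leading term of order $\sqrt{\tau/n}$ (Theorem 3).

One step in the proof of Theorem 1 is related to an idea of Barbieri and Berger (2004). They describe a linear model by a binary inclusion vector, and show that thresholding the posterior inclusion probabilities at $1/2$ is optimal when the predictive loss separates over coordinates. The resulting model need not be a probable one, since it discards every feature that only a minority of the models share. A closure condition, which they call graphical model structure, keeps it in the class. We use the following extension of their definition.

DEFINITION 2. Let $\nu$ be a distribution on $\mathcal H$, with inclusion probabilities $\nu\{h:h(x)=1\}$. A *median probability model of order $k$* is a classifier that equals $1$ where the inclusion probability exceeds $1-1/k$, and $0$ where it is below $1/k$.

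For $k=2$ this is their median probability model, apart from ties. The extension to larger $k$ is the projection of a majority vote used by Kane, Livni, Moran and Yehudayoff (2019) and Bousquet et al. (2020).

Here the median model serves as a competitor in the analysis, and is never computed. Put equal masses on $K$ points of a circle, all labeled $0$. The $K$ halfplanes that cut off one point each have risk $1/K$ and disjoint error sets. Their empirical risks fluctuate by $\sqrt{\log K/(Kn)}$, which is the source of the logarithm in (2). But their median model makes no errors, so none of them is nearly optimal. We show that this phenomenon is general: a class that contains its median models cannot contain many dissimilar, nearly optimal models. The difficulty is that error sets usually overlap, and the distribution $\nu$ must then be chosen carefully.

The closest earlier work concerns the noise-free case. Bousquet et al. (2020) showed that $k$ and two variants of it govern proper learning there, and that the support vector machine is optimal for halfspaces. Hanneke and Shaeiri (2026) improved their general bound. With noise, the known distribution-free refinement of (2) replaces $1/\tau$ by the *star number* [combine Giné and Koltchinskii (2006) with Hanneke and Yang (2015)]. The star number is at least $k-1$, and it is infinite for halfplanes, for which $k=4$. Uniform convergence for halfspaces, as distinct from excess risk, is studied by Kontorovich and Larsen (2026).

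Section 2 collects standard inequalities and shows that median models can be approximated within the class. Section 3 bounds the number of nearly optimal models and treats ERM. Section 4 removes the second logarithm in (2), and Section 5 gives the lower bounds. Section 6 describes the limits of the results.

## 2. Preliminaries.

2.1. *Notation and standard inequalities.* We make the usual measurability assumptions. Let $P_n$ be the empirical measure, and put

$$\rho(g,h)=P(E_g\triangle E_h),\qquad \Delta(g,h)=(P_n-P)(E_g)-(P_n-P)(E_h).$$

The family $\{E_h\}$ has VC dimension $d$. Four known facts will be used.

(A) *Packing.* Suppose $P(U)\le v$ and $0<b\le v$. If $h_1,\dots,h_M\in\mathcal H$ satisfy $P((E_{h_i}\triangle E_{h_j})\cap U)\ge b$ for $i\ne j$, then $M\le(41v/b)^d$. This follows by applying to $P(\cdot\mid U)$ the bound $e(d+1)(2e/\epsilon)^d$ of Haussler (1995) on $\epsilon$-separated subfamilies.

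(B) *Nets.* Suppose $P(U)\le v$, $tb\ge8$ and $2tv\ge d$, and draw $t$ independent examples. The probability that they all miss some set $E_h\cap U$ of probability at least $b$ is at most

$$2\,(2etv/d)^d\,2^{-tb/2}.$$

Indeed, the double-sample argument [Blumer, Ehrenfeucht, Haussler and Warmuth (1989)] gives $2\cdot2^{-tb/2}$ times the expected number of traces of these sets on $2t$ examples. If $N$ of the examples lie in $U$, Sauer's lemma bounds the number of traces by $\sum_{j\le d}\binom Nj$. Its expectation is at most $\sum_{j\le d}(2tv)^j/j!\le(2etv/d)^d$.

(C) *Bernstein's inequality.* For fixed $g,h$ and $x>0$, with probability at least $1-2e^{-x}$,

$$|\Delta(g,h)|\le\sqrt{2\rho(g,h)x/n}+2x/n.$$

(D) *Relative deviations.* Let $n\ge d$ and $V=d\log(en/d)+u$. With probability at least $1-\delta$, all $g,h\in\mathcal H$ satisfy

$$|\Delta(g,h)|\le C\sqrt{\rho(g,h)V/n}+CV/n.$$

This is the relative deviation inequality [Boucheron, Bousquet and Lugosi (2005), Theorem 5.1] for the sets $E_g\setminus E_h$, which have at most $(2en/d)^{2d}$ traces on $2n$ points.

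2.2. *Median models and noise-free rules.* For a distribution $\nu$ on $\mathcal H$, put $q(z)=\nu\{h:z\in E_h\}$. Definition 2 says that a median probability model of order $k$ is correct on every example in $W=\{z:q(z)<1/k\}$.

LEMMA 1. *Suppose that $k<\infty$ and that $\nu$ has finite support. For every finite $F\subset W$ and every $b>0$, some $g\in\mathcal H$ satisfies $E_g\cap F=\varnothing$ and $P(E_g\cap W)\le b$.*

PROOF. By the union bound, any set of at most $k$ examples in $W$ is classified correctly by some model in the support of $\nu$. So $W$ contains no hollow star, and all its finite subsets are realizable. By (B) with $U=W$, $v=1$ and $t$ large, some finite $F'\subset W$ meets every $E_h$ with $P(E_h\cap W)\ge b$. Take $g$ correct on $F\cup F'$. □

We also need a way to refer to noise-free results. Fix an absolute constant $c_0\ge1$, large enough for the results quoted below.

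DEFINITION 3. A number $D\ge d$ is a *realizable constant* for $\mathcal H$ if there is a proper rule $\mathcal A$, possibly depending on $\delta$, with the following property. Whenever some member of $\mathcal H$ has risk zero, the output of $\mathcal A$ on $t$ examples has risk at most $c_0(D+u)/t$ with probability at least $1-\delta$.

One can take $D=d$ for halfspaces and for maximum classes [Bousquet et al. (2020)], and for intersection-closed classes [Darnstädt (2015)].

## 3. Nearly optimal models and empirical risk minimization.

3.1. *Improving on a large family.* The following property says that a large family of dissimilar models always has a member that can be substantially improved. Errors in the set $G$ are disregarded.

DEFINITION 4. A number $\Lambda\ge d$ is an *improvement constant* for $\mathcal H$ if the following holds for every $P$, every measurable set $G$ of examples and every $a>0$. Let $h_1,\dots,h_M\in\mathcal H$ and $A_i=E_{h_i}\setminus G$, and suppose that

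$$P(A_i)\le a,\qquad P(A_i\triangle A_j)\ge a/4\quad(i\ne j),\qquad \log M>\Lambda. \tag{4}$$

Then there are an index $i$ and a model $g\in\mathcal H$ with

$$P(E_g\setminus G)\le P(A_i)-a/20. \tag{5}$$

If $P(G^c)<2a$, then (A) and the separation in (4) give $M\le328^d$. In the next two proofs we may therefore assume that $P(G^c)\ge2a$, and so $a\le1/2$. In both we put $b=a/60$, and use $1-x\ge e^{-2x}$ for $0\le x\le1/2$.

LEMMA 2. *If $k<\infty$, then $Cd\log k$ is an improvement constant.*

The model $g$ will be a median model for the members of a subfamily that survive a random sample. The subfamily is chosen by an extremal argument, in the spirit of the passage to a spread family in Alweiss, Lovett, Wu and Zhang (2021).

PROOF. Set

$$\beta=\tfrac1{1440},\quad r=1+2\beta,\quad s=1+\beta,\quad \eta=(240k^2)^{-1/\beta},\quad t=\lceil C_1d\log k/a\rceil,$$

where $C_1$ is a large absolute constant. Let $F$ be a sample of size $t$ from $P$. Say that $i$ *survives* if $F\cap A_i=\varnothing$. This has probability at least $\pi=e^{-2ta}$.

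*Choice of the subfamily.* Let $N_I$ be the number of survivors in $I\subset\{1,\dots,M\}$. Choose a nonempty $I$ that maximizes

$$\Psi(I)=\mathbf E[N_I^r]/|I|^s.$$

We have $\Psi(I)\le|I|^\beta$, while Jensen's inequality gives $\Psi(\{1,\dots,M\})\ge\pi^rM^\beta$. Hence

$$|I|\ge M\pi^{r/\beta}. \tag{6}$$

Define a joint law $Q$ for $(F,i)$ as follows. The sample $F$ has density $N_I^r/\mathbf E[N_I^r]$ with respect to $P^t$, and $i$ is uniform among the survivors in $I$. The maximality of $I$ gives, for every $I'\subset I$,

$$\mathbf E_Q\big[(N_{I'}/N_I)^r\big]=\frac{\mathbf E[N_{I'}^r]}{\mathbf E[N_I^r]}\le\Big(\frac{|I'|}{|I|}\Big)^s. \tag{8}$$

Let $p(z)$ be the fraction of indices $j\in I$ with $z\in A_j$, and let $p_F(z)$ be the same fraction among the survivors in $I$. These play the roles of prior and posterior inclusion probabilities. Put $U=\{z:p(z)\ge\eta\}$. Then $U\subset G^c$, and $P(U)\le a/\eta$ because $\int p\,dP\le a$. We now show that each of three statements fails with $Q$-probability at most $1/4$.

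*Few examples outside $U$ have large posterior probability.* Take $I'=\{j\in I:z\in A_j\}$ in (8). Markov's inequality gives $Q(p_F(z)\ge1/k)\le k^rp(z)^{1+\beta}$. Integrating over $z\notin U$,

$$\mathbf E_Q\,P(\{p_F\ge1/k\}\setminus U)\le k^2\eta^\beta a=b/4.$$

So, with $Q$-probability at least $3/4$,

$$P(\{p_F\ge1/k\}\setminus U)\le b. \tag{9}$$

*The sample is a net on $U\setminus A_i$.* Consider the statement

$$P((E_g\cap U)\setminus A_i)<b\quad\text{for all }g\in\mathcal H\text{ with }E_g\cap U\cap F=\varnothing. \tag{10}$$

Fix $i$. Under $P^t$, conditionally on the survival of $i$, the examples in $F$ are independent with law $P(\cdot\mid A_i^c)$. This law gives $U$ probability at most $2a/\eta$. By (B), the conditional probability that (10) fails is at most

$$\theta=2\Big(\frac{4eta}{\eta d}\Big)^de^{-ta/180}.$$

By the definition of $Q$, the bound $N_I\le|I|$ and Jensen's inequality, the $Q$-probability that (10) fails is at most

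$$\frac{|I|^{r-1}\,\theta\,\mathbf E[N_I]}{\mathbf E[N_I^r]}\le\theta\,\pi^{-2\beta}=2\Big(\frac{4eta}{\eta d}\Big)^de^{-ta/360}.$$

Since $ta/d\ge C_1\log k$ and $\log(1/\eta)\le C\log k$, this is at most $1/4$ when $C_1$ is large.

*Much of $A_i$ lies outside $U$.* Let $I_0=\{j\in I:P(A_j\setminus U)<a/10\}$. By (4), any two sets indexed by $I_0$ differ within $U$ by at least $a/20$. Thus $|I_0|\le(820/\eta)^d$ by (A). If $\log M>Cd\log k$ with $C$ large, then (6) gives $|I|\ge16|I_0|$. Using (8) again,

$$Q(i\in I_0)=\mathbf E_Q[N_{I_0}/N_I]\le(|I_0|/|I|)^{s/r}\le1/4.$$

So, with $Q$-probability at least $3/4$,

$$P(A_i\cap U)\le P(A_i)-a/10. \tag{11}$$

*The median model.* Fix $(F,i)$ satisfying (9)–(11), and let $\nu$ be uniform on the surviving models in $I$. Outside $G$ its error probability $q$ equals $p_F$, which vanishes on $F\setminus G$. Lemma 1 provides $g\in\mathcal H$ that is correct on $F\setminus G$ and has $P(E_g\cap W)\le b$. Now $E_g\setminus G$ is covered by the four sets

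$$A_i\cap U,\qquad (E_g\cap U)\setminus A_i,\qquad \{p_F\ge1/k\}\setminus U,\qquad E_g\cap W.$$

Its probability is therefore at most $P(A_i)-a/10+3b=P(A_i)-a/20$. □

When a good noise-free rule is available, its output can take the place of the median model.

LEMMA 3. *If $D$ is a realizable constant, then $CD$ is an improvement constant.*

PROOF. Put $w=P(G^c)\ge2a$ and $t=\lceil180c_0Dw/a\rceil$. Draw $t$ examples from $P(\cdot\mid G^c)$. Let $g$ be the output of $\mathcal A$ with $\delta=1/2$, or any fixed model if the sample is not realizable.

The sample misses $A_i$ with probability at least $e^{-2ta/w}$. Conditionally on this event, it comes from a distribution under which $h_i$ has risk zero. With conditional probability at least $1/2$ we then have

$$P(E_g\setminus(G\cup A_i))\le w\cdot3c_0D/t\le b.$$

The expected number of indices $i$ satisfying this bound is at least $Me^{-2ta/w}/2$, which exceeds $1$ when $\log M>CD$. So some $g\in\mathcal H$ satisfies it for two indices $i\ne j$, say with $P(A_i)\ge P(A_j)$. Then

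$$P(E_g\setminus G)\le P(A_i\cap A_j)+2b\le P(A_i)-a/8+2b,$$

and (5) follows. □

3.2. *Counting nearly optimal models.* Fix a positive number $m_0\ge4\tau$, and put

$$m_j=2^{-j}m_0,\qquad \mathcal H_j=\{h\in\mathcal H:\operatorname{ex}(h)\le m_j/100\},\qquad j\ge0.$$

Let $\mathcal N_j$ be a maximal subset of $\mathcal H_j$ whose pairwise $\rho$-distances exceed $m_j$. It is finite by (A), and every member of $\mathcal H_j$ is within $m_j$ of it. Any two members of $\mathcal H_0$ are within $2\tau+m_0/50\le m_0$ of each other, so $\mathcal N_0$ consists of a single model $f_0$.

LEMMA 4. *Let $\Lambda$ be an improvement constant, or let $\Lambda=d\log(e/\tau)$. Then $\log|\mathcal N_j|\le C\Lambda j^2$ for all $j$.*

PROOF. For $\Lambda=d\log(e/\tau)$ this follows from (A) with $v=1$. Suppose that $\Lambda$ is an improvement constant. Fix $j\ge1$ and write $m=m_j$. Assign to each member of $\mathcal N_j$ a *parent* in $\mathcal N_{j-1}$ at distance at most $2m$.

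Consider the members with a given parent $f$. Since $P(E_f)\le m_0$, (A) lets us divide them into at most $(4100\cdot2^j)^d$ clusters. Each cluster has a center $h_0$ such that all its members $h$ satisfy

$$P((E_h\triangle E_{h_0})\cap E_f)\le m/100.$$

Fix a cluster, and put $G=E_{h_0}\cap E_f$, $A_h=E_h\setminus G$ and $a=3m$. For distinct members $h,h'$,

$$P(G\setminus E_h)\le\frac m{100},\qquad P(A_h)\le2m+\frac m{100}\le a,\qquad P(A_h\triangle A_{h'})\ge m-\frac m{50}\ge\frac a4.$$

If the cluster had more than $e^\Lambda$ members, then (5) would give a member $h$ and a model $g\in\mathcal H$ with

$$R(g)\le P(G)+P(A_h)-\frac{3m}{20}=R(h)+P(G\setminus E_h)-\frac{3m}{20}\le\tau+\frac m{50}-\frac{3m}{20}<\tau.$$

This is impossible. Hence $\log|\mathcal N_j|\le\log|\mathcal N_{j-1}|+\Lambda+d\log(4100\cdot2^j)$, and summing over $j$ finishes the proof. □

With $\Lambda$ as in Lemma 4, we now specialize to

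$$\Gamma=\Lambda+u,\qquad m_0=4(\tau+\Gamma/n),\qquad \varepsilon=\sqrt{m_0\Gamma/n}. \tag{12}$$

Note that $2\Gamma/n\le\varepsilon\le m_0/2$ and $\varepsilon\le2\sqrt{\tau\Gamma/n}+2\Gamma/n$. The next lemma is a chaining argument [cf. Dudley (1978)], in which the chain for each model stops at the scale of its own excess risk.

LEMMA 5. *There is a map $f:\mathcal H\to\mathcal H$, not depending on the sample, such that*

$$\rho(h,f(h))\le200\operatorname{ex}(h)+\varepsilon\quad\text{for all }h\in\mathcal H \tag{13}$$

*and, with probability at least $1-\delta$,*

$$|\Delta(f(g),f(h))|\le C\varepsilon\quad\text{for all }g,h\in\mathcal H. \tag{14}$$

PROOF. Let $J$ be the least integer with $m_J\le\varepsilon$. If $h\notin\mathcal H_0$, put $f(h)=f_0$; then $\rho(h,f_0)\le\operatorname{ex}(h)+m_0\le101\operatorname{ex}(h)$. Otherwise let $j\le J$ be the largest index with $h\in\mathcal H_j$, and choose $f(h)\in\mathcal N_j$ within $m_j$ of $h$. Either $j=J$ and $m_j\le\varepsilon$, or $m_j<200\operatorname{ex}(h)$. This proves (13).

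For $1\le j\le J$, apply (C) to each member of $\mathcal N_j$ and its parent, with

$$x_j=\log|\mathcal N_j|+u+j\le C\Gamma j^2.$$

The total failure probability is at most $2\sum_{j\ge1}e^{-u-j}\le\delta$. Following parents back to $f_0$, we obtain for all $h$

$$|\Delta(f(h),f_0)|\le\sum_{j=1}^J\Big(2\sqrt{m_jx_j/n}+2x_j/n\Big)\le C\varepsilon\sum_{j\ge1}j2^{-j/2}+CJ^3\,\Gamma/n.$$

Since $m_{J-1}>\varepsilon$, we have $\Gamma/n=\varepsilon^2/m_0<2^{1-J}\varepsilon$. The right side is therefore at most $C\varepsilon$. □

3.3. *Empirical risk minimization.* No special tie-breaking rule is needed in the following theorem.

THEOREM 1. *Let $\Lambda_*=\min\{d\log k,\ D,\ d\log(e/\tau)\}$, where $D$ is any realizable constant ($D=\infty$ if there is none). For every $P$ and $n\ge d$, with probability at least $1-\delta$, every empirical risk minimizer satisfies*

$$\operatorname{ex}(\widehat h)\le C\sqrt{\frac{\tau(\Lambda_*+u)}{n}}+C\,\frac{d\log(en/d)+u}{n}. \tag{15}$$

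*The first term is read as zero when $\tau=0$.*

PROOF. Fix $h^*\in\mathcal H$ with $\operatorname{ex}(h^*)\le1/n$. Since $\widehat h$ minimizes the empirical risk,

$$\operatorname{ex}(\widehat h)\le1/n+|\Delta(\widehat h,h^*)|.$$

Suppose first that $\Lambda_*>V$. Then (D) and $\rho(\widehat h,h^*)\le2\tau+\operatorname{ex}(\widehat h)+1/n$ give $\operatorname{ex}(\widehat h)\le C\sqrt{\tau V/n}+CV/n$, which implies (15).

Otherwise, by Lemmas 2 and 3, we may use (12) with $\Lambda\le C\Lambda_*\le CV$. Write

$$\Delta(\widehat h,h^*)=\Delta(\widehat h,f(\widehat h))+\Delta(f(\widehat h),f(h^*))+\Delta(f(h^*),h^*).$$

Bound the middle term by (14), and the other two by (D) and (13). With probability at least $1-2\delta$,

$$\operatorname{ex}(\widehat h)\le C\varepsilon+C\sqrt{(\operatorname{ex}(\widehat h)+\varepsilon)V/n}+CV/n.$$

Hence $\operatorname{ex}(\widehat h)\le C(\varepsilon+V/n)$. Replacing $\delta$ by $\delta/2$ gives (15). □

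EXAMPLE 1. *Monotone classifiers.* Let $\mathcal H$ consist of the nondecreasing classifiers on a partially ordered set whose largest antichain has $d$ points. On a finite set this is a class with graphical model structure in the sense of Barbieri and Berger. A set of examples is realizable unless a positive example lies at or below a negative one, so $k=2$. ERM therefore has the optimal leading term $\sqrt{\tau(d+u)/n}$.

EXAMPLE 2. *Halfspaces.* Here $k=d+1$, so the median model alone replaces $\log(1/\tau)$ by $\log(d+1)$. Since $D=d$ is a realizable constant, even this factor disappears. Thus (15) has the optimal order (3) whenever $\tau\ge(d/n)\log^2(en/d)$.

**4. Removing the second logarithm.** The logarithm in the second term of (15) cannot be dropped for arbitrary empirical risk minimizers, even for halfplanes with $\tau=0$ [Hanneke (2016)]. A different proper rule avoids it. The rule runs a noise-free procedure on random subsamples and validates the results, a device that goes back to Fischler and Bolles (1981) [see also Hopkins, Kane, Lovett and Mahajan (2022)]. The usual analysis would put the logarithm of the number of candidates into the leading term. Lemma 5 keeps it out.

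It is convenient to have $2n$ examples, divided into halves $S_1$ and $S_2$. Let $\mathcal A$ be as in Definition 3.

1. Let $g_1$ be an empirical risk minimizer on $S_1$.
2. For each $i\ge2$, independently, choose $t$ uniformly from $\{1,\dots,n\}$, and draw $t$ examples from $S_1$ without replacement. Let $g_i$ be the output of $\mathcal A$ on these examples if they are realizable, and let $g_i=g_1$ otherwise.
3. Output the candidate $\widehat g$ that minimizes the empirical risk on $S_2$ plus the penalty $\lambda_i=404(\log i)/n$.

Only finitely many candidates can attain the minimum. The rule does not use $\tau$.

THEOREM 2. *If $D$ is a realizable constant, then for every $P$, with probability at least $1-\delta$,*

$$\operatorname{ex}(\widehat g)\le C\sqrt{\frac{\tau(D+u)}{n}}+C\,\frac{D+u}{n}. \tag{16}$$

PROOF. We may assume $n\ge d$. It suffices to obtain failure probability $C\delta$, since $\delta$ can then be rescaled. By Lemma 3, use (12) with $D\le\Lambda\le CD$. We must show that $\operatorname{ex}(\widehat g)\le C\varepsilon$.

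*Validation.* Condition on the candidates, and compute $\Delta$ from $S_2$. Apply (C) to $g_i$ and $f(g_i)$ with $x=2\log i+u+2$. Use (13) and the inequality $\sqrt{2\rho x/n}\le\rho/400+200x/n$. With probability at least $1-\delta$,

$$|\Delta(g_i,f(g_i))|\le\tfrac12\operatorname{ex}(g_i)+\lambda_i+C\varepsilon\quad\text{for all }i.$$

If $\widehat g=g_{\hat\imath}$, the selection rule gives

$$\operatorname{ex}(\widehat g)\le\operatorname{ex}(g_i)+|\Delta(\widehat g,g_i)|+\lambda_i-\lambda_{\hat\imath}.$$

Together with (14), these inequalities yield

$$\operatorname{ex}(\widehat g)\le3\operatorname{ex}(g_i)+4\lambda_i+C\varepsilon\quad\text{for all }i. \tag{17}$$

It remains to find $i$ with $\operatorname{ex}(g_i)\le C\varepsilon$ and $\log i\le Cn\varepsilon$.

*The case $m_0>1/4$.* Here $\varepsilon\ge\frac12\sqrt{d/n}$, so $V/n\le2\sqrt{d/n}+u/n\le C\varepsilon$. By Theorem 1 we can take $i=1$.

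*The case $m_0\le1/4$.* Put $t_0=\lceil\Gamma/(16\varepsilon)\rceil$. Since $\varepsilon\le1/8$ and $\Gamma\ge2$, we have $t_0\le\Gamma/(8\varepsilon)\le n/16$.

Fix $h^*$ with $\operatorname{ex}(h^*)\le\Gamma/n$, so that $R(h^*)\le m_0/4$. The probability that $h^*$ makes more than $nm_0$ errors on $S_1$ is at most

$$\exp\{(e-1)nm_0/4-nm_0\}\le e^{-2\Gamma}\le\delta.$$

Condition on the positions of these errors, and assume that there are at most $nm_0$ of them. Call a subsample *clean* if it avoids these positions. A subsample of size $t\le2t_0$ is clean with probability at least

$$(1-2m_0)^{2t_0}\ge e^{-8m_0t_0}\ge e^{-n\varepsilon}.$$

A random clean subsample of size $t$ consists of independent examples from $P(\cdot\mid E_{h^*}^c)$, under which $h^*$ has risk zero. For $t>t_0$, the output $g$ of $\mathcal A$ on it therefore satisfies

$$P(E_g\setminus E_{h^*})\le16c_0\varepsilon \tag{18}$$

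except with probability $\delta$. This implies $\operatorname{ex}(g)\le C\varepsilon$.

Let $\phi_t$ be the conditional probability, given $S_1$, that (18) fails for a random clean subsample of size $t$. By Markov's inequality, the average of $\phi_t$ over $t_0<t\le2t_0$ is at most $1/2$ with probability at least $1-2\delta$. For such $S_1$, the candidates $g_2,g_3,\dots$ satisfy (18) independently, each with probability at least

$$w=\frac{t_0}{2n}\,e^{-n\varepsilon}\ge\frac{e^{-n\varepsilon}}{16n\varepsilon}.$$

Except with probability $e^{-u}\le\delta$, one of the first $\lceil u/w\rceil$ of them does so. Since $n\varepsilon\ge2u$, its index satisfies $\log i\le Cn\varepsilon$. Now apply (17). □

COROLLARY 1. *For halfspaces in any dimension, for maximum classes and for intersection-closed classes, a proper rule has excess risk at most an absolute constant times* (3).

PROOF. In each case $D=d$ is a realizable constant. □

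**5. Lower bounds.** We adapt the least frequent point construction used by Bousquet et al. (2020) and Hanneke, Larsen and Zhivotovskiy (2024). Let $d_0\ge1$ and $K\ge2$. Suppose there are distinct examples $z_0$ and $z_{ai}$, with $1\le a\le d_0$ and $1\le i\le K$, that satisfy two conditions.

CONDITION 1. For each $\theta\in\{1,\dots,K\}^{d_0}$, some model errs on $z_{a\theta_a}$ for every $a$, and on none of the other listed examples.

CONDITION 2. Every model that is correct on $z_0$ errs, for each $a$, on at least one of $z_{a1},\dots,z_{aK}$.

Any hollow star of size $K+1$ satisfies both conditions with $d_0=1$.

THEOREM 3. *Suppose that Conditions 1 and 2 hold, that $0<\tau\le1/(4K)$ and that $n\ge d_0\log K/\tau$. For every proper rule there is a distribution with optimal risk $\tau$ under which, with probability at least $1-K^{-d_0/24}$,*

$$\operatorname{ex}(\widehat h)\ge\frac1{14}\sqrt{\frac{\tau d_0\log K}{n}}. \tag{19}$$

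PROOF. Put $\gamma^2=d_0\log K/(12n\tau)\le1$. Let $P_\theta$ give $z_{ai}$ mass $\tau/d_0$ if $i=\theta_a$, and mass $(1+\gamma)\tau/d_0$ otherwise. The remaining mass, which is at least $1/2$, goes to $z_0$. By the two conditions, the optimal risk is $\tau$.

Let $\widehat\theta_a$ be the first $i$ such that $\widehat h$ errs on $z_{ai}$, with $\widehat\theta_a=1$ if there is none. Let $T$ count the indices $a$ with $\widehat\theta_a=\theta_a$. If $\operatorname{ex}(\widehat h)<\gamma\tau/4$, then $\widehat h$ is correct on $z_0$. Each disagreement then adds at least $\gamma\tau/d_0$ to the excess risk, so $T\ge3d_0/4$.

Let $\theta$ be uniform, and let $\bar P$ be the average of the $P_\theta$. If the sample were drawn from $\bar P^n$ independently of $\theta$, then $T$ would be binomial with parameters $d_0$ and $1/K$. Markov's inequality for $K^{2T}$ would bound the probability of $\{T\ge3d_0/4\}$ by

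$$\Big(\frac{K+1-1/K}{K^{3/2}}\Big)^{d_0}\le K^{-d_0/6}.$$

Direct computation gives $\sum_z(P_\theta(z)-\bar P(z))^2/\bar P(z)\le\gamma^2\tau$. So $dP_\theta^n/d\bar P^n$ has second moment at most $e^{n\gamma^2\tau}=K^{d_0/12}$ under $\bar P^n$. By the Cauchy–Schwarz inequality, the true probability of $\{T\ge3d_0/4\}$, averaged over $\theta$, is at most $K^{-d_0/24}$. The same bound thus holds for some $\theta$. Finally, $\gamma\tau/4$ is at least the right side of (19). □

EXAMPLE 3. Let $\mathcal X$ consist of $d$ blocks of $K$ points and one further point. Let $\mathcal H$ contain the classifiers that equal $1$ at exactly one point of each block and $0$ elsewhere. This class has VC dimension $d$ and hollow star number $K$. With all labels equal to $0$, Conditions 1 and 2 hold with $d_0=d$.

Given $k$ and $0<\tau\le1/8$, take $K=\min\{k,\lfloor1/(4\tau)\rfloor\}$. Theorems 1 and 3 then show that, at a fixed small $\delta$, the worst-case leading term for proper rules, over classes with VC dimension $d$ and hollow star number at most $k$, has order

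$$\sqrt{\frac{\tau d\log\min\{k,1/\tau\}}{n}}.$$

We can now answer the question in the Introduction.

COROLLARY 2. *For every class of finite VC dimension, the following are equivalent. The constant $c$ may depend on the class.*

(i) *The hollow star number is finite.*

(ii) *For all $P$, $n$ and $\delta$, every empirical risk minimizer has excess risk at most $c\sqrt{\tau u/n}+c(\log n+u)/n$ with probability at least $1-\delta$.*

(iii) *There are a proper rule and a sequence $a_n=o(n^{-1/2})$ such that, for all $P$ and $n$, the excess risk is at most $c\sqrt{\tau/n}+a_n$ with probability at least $1/2$.*

PROOF. Theorem 1 shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, choose a hollow star of size $K+1$ with $\sqrt{\log K}>14c$ and $K^{-1/24}<1/2$. Theorem 3, with $d_0=1$, $\tau=1/(4K)$ and $n$ large, contradicts (iii). □

## 6. Concluding comments.

6.1. *Classes that contain their median models exactly.* Lemma 1 only approximates a median model. The *projection number* $k_p$ of Bousquet et al. (2020) is the least order for which $\mathcal H$ contains a median probability model of every finite multiset of its members. They show that $k_p=k$ whenever every unrealizable set has a finite unrealizable subset, as happens for finite classes.

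Hanneke and Shaeiri (2026) prove that $k_pd\log k_p$ is a realizable constant. When $k_p=k$, Theorem 2 therefore adds a fourth equivalent statement to Corollary 2: some proper rule has excess risk at most $c\sqrt{\tau u/n}+cu/n$.

6.2. *What is not determined.* The factor $d\log k$ is sharp in the worst case, but not for each class, as halfspaces show. We do not give a matching formula for every individual class. The dependence on $k_p$ obtained from (16) is inherited from the noise-free bound, and we do not claim that it is sharp.

The results concern sample size only. The rule in Section 4 may examine exponentially many candidates, and the absolute constants, particularly those in Lemma 2, are large.
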